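\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\K{\mathbb K}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\F{\mathcal F}
\def\W{\mathcal W}
\def\D{\mathcal D}
\def\I{\mathbf I}
\def\Lip{{\rm Lip}}
\def\dd{\,{\rm d}}
\newcommand{\IP}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{MResult}{Main Result}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\title{\bf A short proof of well-posedness for the stochastic Euler--Poincar\'e equations with pseudo-differential/multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

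\begin{abstract}
We give short proofs of Tang's theorems on the stochastic Euler--Poincar\'e equations. The cancellation estimates follow by applying the map $E\mapsto EQ+Q^*E$ twice, under weaker hypotheses than before. Existence, uniqueness, continuity in time and non-explosion each follow from a bound on a drift and one elementary maximal inequality, with no estimate of a moment or a quadratic variation. For the dependence on initial data, we follow a single Fourier coefficient and find that both alternatives in Tang's dichotomy hold.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $d\ge2$, and let $\K$ be $\R$ or $\T=\R/\mathbb Z$. The Euler--Poincar\'e equations \cite{HMR} for a velocity field $u$ on $\K^d$ are
\[
\partial_tm+(u\cdot\nabla)m+(\nabla u)^Tm+({\rm div}\,u)m=0,\qquad m=(\I-\Delta)u.
\]
We use them in the form $\partial_tu+N(u)=0$ of \cite{Tang}, where
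\begin{equation}\label{F}
\left\{\begin{aligned}
N(u)&=(u\cdot\nabla)u+F(u),\qquad F(u)=(\I-\Delta)^{-1}\big({\rm div}\,F_1(u)+F_2(u)\big),\\
F_1(u)&=\nabla u(\nabla u+\nabla u^T)-\nabla u^T\nabla u-\nabla u\,({\rm div}\,u)+\tfrac12|\nabla u|^2I_{d\times d},\\
F_2(u)&=u\,({\rm div}\,u)+u\cdot\nabla u^T.
\end{aligned}\right.
\end{equation}

\subsection{Pseudo-differential/multiplicative noise}

Tang \cite{Tang} studied the Cauchy problem
\begin{equation}\label{SEP}
{\rm d}u+N(u)\dd t=\sum_{k\ge1}\big(Q_ku\circ{\rm d}\widetilde W_k+h_k(t,u)\dd W_k\big),\qquad u(0)=u_0.
\end{equation}
Here $\widetilde W_k,W_k$ are independent Brownian motions, the $Q_k$ are pseudo-differential operators that are skew-adjoint up to order zero, and the $h_k$ are nonlinear maps. Transport noise, treated in \cite{CFH,ART}, is a special case. Pseudo-differential noise was introduced into fluid models by Tang and Wang \cite{TW}. The theory has since been extended to the Euler equations with Marcus noise \cite{KTW} and to the C\'ordoba--C\'ordoba--Fontelos equation \cite{AGMT}.

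It\^o's formula for $\|u\|_{H^s}^2$ produces terms with more than $s$ derivatives, and these must cancel.

\begin{MResult}[Theorem \ref{T-cancel}]
For the two classes of operators in \cite{Tang}, and for $P$ in a bounded set of operators of order $s$ (Fourier multipliers, for the second class),
\[
\sum_k\IP{PQ_kf,Pf}_{L^2}^2\lesssim\|f\|_{H^s}^4,\qquad
\sum_k\Big|\IP{PQ_k^2f,Pf}_{L^2}+\|PQ_kf\|_{L^2}^2\Big|\lesssim\|f\|_{H^s}^2.
\]
\end{MResult}

The central theorem is the following, which is \cite[Theorem 4.1]{Tang}.

\begin{MResult}[Theorem \ref{T-EP}]
Let the $Q_k$ have order $p$, and let $s>\frac d2+1+\max\{2p,1\}$. For every $\F_0$-measurable $u_0$ in $H^s$, \eqref{SEP} has a unique maximal solution. It is continuous in $H^s$, it can break down only if its $W^{1,\infty}$ norm is unbounded, and it is global if the It\^o noise is strong enough.
\end{MResult}

\subsection{Dependence on the initial data}

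For $Q_k=0$ and $h_k$ dominated by $F$, \cite[Theorem 5.1]{Tang} is a dichotomy on $\T^d$: the exiting times are not strongly stable at zero, or the solution map is not uniformly continuous.

\begin{MResult}[Theorem \ref{T-dep}]
Both alternatives hold.
\end{MResult}

\subsection{Plan and remarks on the proofs}

\begin{itemize}
\item Section \ref{S2} fixes the notation. Appendix \ref{App} states the classical estimates we use and proves a stochastic Gr\"onwall lemma. No result of \cite{Tang} or \cite{TW} is assumed.

\item Section \ref{S3} proves the cancellation. The two singular expressions are the quadratic forms of the first two iterates of $E\mapsto EQ+Q^*E$ at $E=P^*P$, and this map does not raise the order. This replaces the six-term commutator expansion of \cite{Tang}. Expressions of the form $EQ+Q^*E$ occur in Aboulalaa's hypotheses for linear stochastic hyperbolic systems \cite{Ab}.

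\item Section \ref{S4} proves the central theorem. From \cite{Tang,TW} we keep the outline: cut off in $W^{1,\infty}$, bound a high norm, converge in a low norm, and use a logarithmic Lyapunov function. Those proofs estimate both a drift and a quadratic variation at each stage, take conditional moments with the Burkholder--Davis--Gundy inequality, and use weak continuity and Kolmogorov's criterion. We estimate only drifts, and apply Lemma \ref{Gronwall} each time. That lemma is a known consequence of Lenglart's argument \cite{Le}; see also \cite{Sch,Ge,AV}.

Since only upper bounds on drifts are needed to construct the solution, the plain Galerkin scheme works, and the linear noise needs no cut-off. The first cancellation estimate is never used. Our continuity step is a variant of the density argument by which Chen and Gao \cite{CG} recover an energy identity for radial noise. Applied to Fourier tails, it gives continuity in $H^s$ directly.

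\item Section \ref{S5} treats the dependence on the data. We use oscillating data of the type in Himonas and Misio{\l}ek \cite{HM}, as does \cite{Tang}, but we construct no approximate solutions.
\end{itemize}

\section{Notations and definitions}\label{S2}

\subsection{Notations}

Functions are real, and operators preserve real functions. Put $\D=(\I-\Delta)^{1/2}$ and $\IP{f,g}_r=\IP{\D^rf,\D^rg}_{L^2}$, and let $\|\cdot\|_r$ be the corresponding norm of $H^r$. (On $\T^d$ the weight $(1+|k|^2)^{r/2}$ serves equally well.) We use the same symbols for $\ell^2(H^r)$. We write $H^\infty=\bigcap_rH^r$ and $\|\cdot\|_{\Lip}=\|\cdot\|_{W^{1,\infty}}$.

Let $\Psi^r$ be the space of scalar pseudo-differential operators whose symbols satisfy
\[
|\partial_x^{\gamma}\partial_\xi^{\gamma'}a(x,\xi)|\le C_{\gamma,\gamma'}(1+|\xi|)^{r-|\gamma'|}.
\]
It carries the Fr\'echet topology given by the best constants. On $\T^d$ we take toroidal symbols, which are the restrictions of such symbols periodic in $x$ \cite[Section 4.5]{RT}. A \emph{multiplier} is an operator whose symbol does not depend on $x$. Adjoints are taken in $L^2$.

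The filtration $(\F_t)$ satisfies the usual conditions, and $\W$ is the cylindrical $(\F_t)$-Brownian motion formed by all the $\widetilde W_k$ and $W_k$. If ${\rm d}X=a\dd t+{\rm d}M$ with $M$ a continuous local martingale, we call $a$ the \emph{drift} of $X$. Thus, if ${\rm d}u=G\dd t+\Sigma\dd\W$ in $H^r$, the drift of $\|u\|_r^2$ is $2\IP{G,u}_r+\|\Sigma\|_r^2$. A family $(Y_n)$ is \emph{bounded in probability} if $\sup_n\p(|Y_n|>\lambda)\to0$ as $\lambda\to\infty$.

\subsection{Definitions}

As in \cite{Tang}, \eqref{SEP} means the It\^o equation
\begin{equation}\label{Ito}
{\rm d}u=\big(Lu-N(u)\big)\dd t+\sum_k\big(Q_ku\dd\widetilde W_k+h_k(t,u)\dd W_k\big),\qquad L=\frac12\sum_kQ_k^2.
\end{equation}

\begin{Definition}
A local solution in $H^s$ is a pair $(u,\tau)$ with the following properties: $\tau>0$ is a stopping time, $u$ is a progressively measurable $H^s$-valued process on $[0,\tau)$ with $u(0)=u_0$, and almost surely, for all $t<\tau$, we have $\sup_{[0,t]}\|u\|_s<\infty$ and the integral form of \eqref{Ito} holds. It is maximal if $\limsup_{t\uparrow\tau}\|u(t)\|_s=\infty$ a.s.\ on $\{\tau<\infty\}$, and global if $\tau=\infty$ a.s.
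\end{Definition}

The integrals will converge in a Sobolev space embedded in $C_b$, so the equation also holds pointwise in $x$.

\begin{Definition}
For $R>0$, the $R$-exiting time of a solution is $\tau^R(u)=\inf\{t\ge0:\|u(t)\|_s>R\}$. It is strongly stable at $u$ if $\tau^R(u_n)\to\tau^R(u)$ a.s.\ for all solutions $u_n$ with data in $H^s$ such that $u_n(0)\to u(0)$ a.s.\ in $H^{s'}$ for every $s'<s$.
\end{Definition}

\section{Cancellation of singularities}\label{S3}

In the next two hypotheses all coefficients and operators are diagonal $m\times m$ matrices, and the conditions refer to their entries.

\begin{Hypothesis}\label{HB}
Let $\beta\in[0,1]$. The functions $b_k$ satisfy $\sum_k\|b_k\|_r^2<\infty$ for every $r$. The operators $B_k$ are bounded in $\Psi^\beta$, and the operators $B_k+B_k^*$ are bounded in $\Psi^0$.
\end{Hypothesis}

\begin{Hypothesis}\label{HA}
Let $\alpha\ge0$. The constants $a_k$ satisfy $\sum_k|a_k|^2<\infty$. The multipliers $A_k$ are bounded in $\Psi^\alpha$, and the multipliers $A_k+A_k^*$ are bounded in $\Psi^0$.
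\end{Hypothesis}

\begin{Theorem}\label{T-cancel}
Let $r\in\R$, and let $P$ range over a bounded subset of $\Psi^r$.

{\bf(1)} Under Hypothesis \ref{HB} there are $C$ and $\ell$, independent of $k$ and $P$, such that $Q=b_kB_k$ and $\varepsilon=\|b_k\|_\ell$ satisfy
\begin{align}
|\IP{PQf,Pf}_0|&\le C\varepsilon\|f\|_r^2,&&f\in H^{r+\beta},\label{c1}\\
\big|\IP{PQ^2f,Pf}_0+\|PQf\|_0^2\big|&\le C\varepsilon^2\|f\|_r^2,&&f\in H^{r+2\beta}.\label{c2}
\end{align}

{\bf(2)} Under Hypothesis \ref{HA}, if the $P$ are multipliers, the same holds with $Q=a_kA_k$, $\varepsilon=|a_k|$ and $\alpha$ in place of $\beta$.
\end{Theorem}

\begin{proof}
We may take $m=1$ and, by density, $f\in H^\infty$. Define
\begin{equation}\label{Phi}
\Phi(E)=EQ+Q^*E=[E,Q]+(Q+Q^*)E.
\end{equation}
Then $\Phi(\Phi(E))=EQ^2+2Q^*EQ+(Q^*)^2E$. For $E=P^*P$, which stays bounded in $\Psi^{2r}$, this gives
\[
\IP{\Phi(E)f,f}_0=2\IP{PQf,Pf}_0,\qquad
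\IP{\Phi(\Phi(E))f,f}_0=2\IP{PQ^2f,Pf}_0+2\|PQf\|_0^2.
\]
So it suffices to bound $\Phi(E)$ and $\Phi(\Phi(E))$, as operators from $H^r$ to $H^{-r}$, by $C\varepsilon$ and $C\varepsilon^2$.

In case (2) all operators commute. The two iterates are $(Q+Q^*)E$ and $(Q+Q^*)^2E$, and the bounds are immediate.

In case (1) write $Q=bB$. Then $Q+Q^*=[b,B]+(B+B^*)b$ has order $0$, and $[E,Q]$ has order $2r+\beta-1\le2r$ for every $E\in\Psi^{2r}$. By \eqref{Phi} and Lemma \ref{calculus}, $(b,E)\mapsto\Phi(E)$ is a continuous bilinear map $H^\infty\times\Psi^{2r}\to\Psi^{2r}$, uniformly for $B\in\{B_k\}$. That is, for each continuous seminorm $|\cdot|$ on $\Psi^{2r}$ there are an index $\ell$ and another such seminorm $|\cdot|'$ with
\[
|\Phi(E)|\le\|b\|_\ell\,|E|'.
\]
The operator norm from $H^r$ to $H^{-r}$ is such a seminorm. Apply the inequality once for \eqref{c1} and twice for \eqref{c2}.
\end{proof}

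\begin{Remark}
{\bf(1)} Summing \eqref{c2} and the square of \eqref{c1} over $k$ gives Theorems 3.1 and 3.2 of \cite{Tang}. The right-hand sides of Theorem 3.1 there contain a constant, which may depend on the noise, times a sum of particular Sobolev norms of the $b_k$. That sum is positive unless all $b_k$ vanish, so the choice of norms affects only the constant. We do not track $\ell$.

{\bf(2)} In \cite{Tang} one assumes $\sum_k\|b_k\|_r<\infty$ and a further commutator condition, called $\mathbf{H_1(2)}$ there. Neither is needed. Our argument, applied to $E\mapsto[E,bB]$ with $B\in\Psi^1$, also gives $\|[[P,bB],bB]\|_{H^r\to L^2}\lesssim\|b\|_\ell^2$. This is the bound asked for in \cite[Remark 3.1(2)]{Tang}.
\end{Remark}

\section{Local and global results}\label{S4}

By \eqref{F}, $F(u)=F(u,u)$ for a bilinear map $F(f,g)$. Its components are finite sums of terms $M_1(\partial f\,\partial g)$ and $M_2(f\,\partial g)$, where $M_j$ is a multiplier of order $-j$.

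\begin{Lemma}\label{L-N}
Let $r\ge1$, and let $P$ range over a bounded set of multipliers in $\Psi^r$. For $f,g\in H^\infty$,
\begin{align}
\|F(f,g)\|_r&\lesssim\|f\|_{\Lip}\|g\|_r+\|f\|_r\|g\|_{\Lip},\label{Fest}\\
|\IP{P(g\cdot\nabla)f,Pf}_0|&\lesssim\big(\|g\|_{\Lip}\|f\|_r+\|g\|_r\|f\|_{\Lip}\big)\|f\|_r.\label{transport}
\end{align}
If $r>\frac d2+1$, then $N:H^r\to H^{r-1}$ is Lipschitz on bounded sets, and there is a constant $\Lambda_r$ such that, for $u,v\in H^{r+1}$,
\begin{align}
|\IP{N(u),u}_r|&\le\Lambda_r\|u\|_{\Lip}\|u\|_r^2,\label{N1}\\
|\IP{N(u)-N(v),u-v}_r|&\lesssim\big(\|u\|_r+\|v\|_{r+1}\big)\|u-v\|_r^2.\label{N2}
\end{align}
\end{Lemma}

\begin{proof}
Estimate \eqref{Fest} is \eqref{Moser} in $H^{r-1}$. For \eqref{transport}, integrate by parts to get
\[
\IP{P(g\cdot\nabla)f,Pf}_0=\sum_i\IP{[P,g_i]\partial_if,Pf}_0-\tfrac12\IP{({\rm div}\,g)Pf,Pf}_0,
\]
and use \eqref{KP}. For $r>\frac d2+1$, $H^{r-1}$ is an algebra and $H^r\subset W^{1,\infty}$. The remaining claims then follow by density, with $P=\D^r$. For \eqref{N2}, put $w=u-v$ and write
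\[
N(u)-N(v)=(u\cdot\nabla)w+(w\cdot\nabla)v+F(u,w)+F(w,v).\qedhere
\]
\end{proof}

\begin{Hypothesis}\label{HQ}
$Q_k=a_kA_k+b_kB_k$ with $a_kb_k=0$, where Hypotheses \ref{HB} and \ref{HA} hold with $m=d$.
\end{Hypothesis}

\begin{Hypothesis}\label{Hh}
For each $r>\frac d2+1$, the maps $h_k:[0,\infty)\times H^r\to H^r$ are continuous, and $h=(h_k)_k$ satisfies
\[
\|h(t,u)\|_r^2\le K(t,\|u\|_{\Lip})(1+\|u\|_r^2),\qquad
\|h(t,u)-h(t,v)\|_r^2\le K(t,\|u\|_r+\|v\|_r)\|u-v\|_r^2
\]
for some $K=K_r$ that is increasing in both variables.
\end{Hypothesis}

Let $p$ be the largest of $0$, $\alpha$ (if some $a_k\ne0$) and $\beta$ (if some $b_k\ne0$). Put $q=\max\{2p,1\}$.

\begin{Theorem}\label{T-EP}
Assume Hypotheses \ref{HQ} and \ref{Hh}. Let $s>\frac d2+1+q$, and let $u_0$ be an $\F_0$-measurable $H^s$-valued random variable.

{\bf(I)} Problem \eqref{SEP} has a unique maximal solution $(u,\tau^*)$. Almost surely $u\in C([0,\tau^*);H^s)$, and
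\begin{equation}\label{blowup}
\limsup_{t\uparrow\tau^*}\|u(t)\|_{\Lip}=\limsup_{t\uparrow\tau^*}\|u(t)\|_s=\infty\quad\text{on }\{\tau^*<\infty\}.
\end{equation}

{\bf(II)} The solution is global if, for some $\eta\in(\frac d2+1,s-q)$ and all $T>0$,
\begin{equation}\label{strong}
\limsup_{\|f\|_\eta\to\infty}\frac{\Xi(T,f)}{2\Lambda_\eta\|f\|_{\Lip}\|f\|_\eta^2}<-1,
\qquad
\Xi(T,f)=\sup_{t\le T}\sum_k\Big(\|h_k(t,f)\|_\eta^2-\frac{2\IP{h_k(t,f),f}_\eta^2}{e+\|f\|_\eta^2}\Big).
\end{equation}
\end{Theorem}

In \cite{Tang} the criterion \eqref{blowup} is written without the restriction to $\{\tau^*<\infty\}$, but it is proved on that event. Remark \ref{R-finite} shows that the restriction is necessary.

\subsection{Approximation scheme and estimates}

By Lemma \ref{calculus}, $\sum_k\|Q_k\|^2_{H^{r+p}\to H^r}<\infty$ for every $r$, so $L:H^{r+2p}\to H^r$ is bounded. Since $a_kb_k=0$, each diagonal entry of $Q_k$ falls under one of the two cases of Theorem \ref{T-cancel}. Hence, for $P$ in a bounded set of multipliers in $\Psi^r$,
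\begin{equation}\label{cancel}
\Big|2\IP{PLf,Pf}_0+\sum_k\|PQ_kf\|_0^2\Big|\lesssim\|f\|_r^2,\qquad f\in H^{r+2p}.
\end{equation}

Fix $\delta\in(\frac d2+1,s-q)$ and $R\ge1$, and let $\chi(u)=\min\{1,(R+1-\|u\|_{\Lip})^+\}$. The cut-off problem is
\begin{equation}\label{cut}
\begin{gathered}
{\rm d}u=G(u)\dd t+\Sigma(t,u)\dd\W,\qquad u(0)=u_0,\\
G(u)=Lu-\chi(u)N(u),\qquad\Sigma(t,u)=\big(Q_ku,\ \chi(u)h_k(t,u)\big)_k.
\end{gathered}
\end{equation}
We work on an arbitrary interval $[0,T]$. Below, $C$ is a constant and $\Gamma$ is an increasing function. Both may depend on $R$ and $T$, and may grow from line to line.

\begin{Lemma}\label{L-coef}
The maps $G$ and $\Sigma(t,\cdot)$ are Lipschitz on bounded sets from the norm $\|\cdot\|_\delta$ to the norm $\|\cdot\|_{\delta-q}$, uniformly in $t\le T$. Moreover,
\begin{align}
2\IP{G(u),u}_s+\|\Sigma(t,u)\|_s^2&\le C(1+\|u\|_s^2),\label{E1}\\
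\|G(u)\|_{s-q}+\|\Sigma(t,u)\|_{s-q}&\le\Gamma(\|u\|_s),\label{E2}\\
2\IP{G(u)-G(v),u-v}_\delta+\|\Sigma(t,u)-\Sigma(t,v)\|_\delta^2&\le\Gamma(\|u\|_s+\|v\|_s)\|u-v\|_\delta^2,\label{E3}
\end{align}
for $u\in H^\infty$ in \eqref{E1} and for $u,v\in H^s$ otherwise. Estimates \eqref{E2} and \eqref{E3} also hold with $\chi\equiv1$.
\end{Lemma}

\begin{proof}
We have $0\le\chi\le1$ and $|\chi(u)-\chi(v)|\lesssim\|u-v\|_\delta$. So the first claim and \eqref{E2} follow from the mapping properties of $L$, $Q_k$, $N$ and $h$.

In \eqref{E1} and \eqref{E3}, the linear terms are bounded by \eqref{cancel} with $P=\D^s$ and $P=\D^\delta$. For the other terms of \eqref{E1}, use \eqref{N1}, Hypothesis \ref{Hh} and the fact that $\chi(u)=0$ when $\|u\|_{\Lip}\ge R+1$. For those of \eqref{E3}, write
\[
\chi(u)N(u)-\chi(v)N(v)=\chi(u)\big(N(u)-N(v)\big)+\big(\chi(u)-\chi(v)\big)N(v),
\]
and use \eqref{N2} and $\|N(v)\|_\delta\lesssim\|v\|_s^2$. Split $\chi h$ in the same way and use Hypothesis \ref{Hh}.
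\end{proof}

Let $\Pi_n$ be the projection onto the frequencies $|\xi|\le n$. It is orthogonal in every $H^r$, and all Sobolev norms are equivalent on the Hilbert space $\Pi_nL^2\subset H^\infty$. In this space consider
\begin{equation}\label{Galerkin}
{\rm d}u_n=\Pi_nG(u_n)\dd t+\Pi_n\Sigma(t,u_n)\dd\W,\qquad u_n(0)=\Pi_nu_0.
\end{equation}

\begin{Lemma}\label{L-bound}
Equation \eqref{Galerkin} has a global solution, and the variables $S_n=\sup_{[0,T]}\|u_n\|_s$ are bounded in probability.
\end{Lemma}

\begin{proof}
The coefficients are bounded and Lipschitz on bounded sets. So there is a continuous solution up to the time at which its norm explodes (truncate the coefficients and apply \cite[Theorem 7.2]{DPZ}). Since $\Pi_nu_n=u_n$ and $\Pi_n$ is a contraction, \eqref{E1} bounds the drift of $\|u_n\|_s^2$ by $C(1+\|u_n\|_s^2)$. Stop $u_n$ when $\|u_n\|_s\ge j$ and apply Lemma \ref{Gronwall} with $c=g=C$. The resulting tail bound depends on neither $n$ nor $j$. Let $j\to\infty$.
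\end{proof}

\subsection{Solving the cut-off problem}

\begin{Lemma}\label{L-limit}
Problem \eqref{cut} has a global solution $u$, continuous in $H^\delta$, with $\sup_{[0,T]}\|u\|_s<\infty$ a.s.\ for every $T$.
\end{Lemma}

\begin{proof}
Put $\gamma=s-q-\delta>0$. By \eqref{E2},
\begin{equation}\label{error}
\|(\I-\Pi_n)G(u_n)\|_\delta+\|(\I-\Pi_n)\Sigma(t,u_n)\|_\delta\le n^{-\gamma}\,\Gamma(\|u_n\|_s).
\end{equation}
Let $m\ge n$ and $X=\|u_n-u_m\|_\delta^2$. The drift of $X$ is the left side of \eqref{E3} at $(u_n,u_m)$, plus terms that contain one of the errors in \eqref{error}. The other factor in each such term is bounded by \eqref{E2}. So the drift is at most
\[
\Gamma(\|u_n\|_s+\|u_m\|_s)\,(X+n^{-\gamma}).
\]
Now $\Gamma(S_n+S_m)$ is bounded in probability, and $X(0)\to0$ a.s.\ as $n\to\infty$. By Lemma \ref{Gronwall}, $(u_n)$ is Cauchy in probability in $C([0,T];H^\delta)$. Let $u$ be the limit, which is adapted.

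Along an a.s.\ convergent subsequence, $\sup_{[0,T]}\|u\|_s\le\liminf S_n$. The right side is finite a.s.\ by Lemma \ref{L-bound} and Fatou's lemma. Being the pointwise limit of $\Pi_nu$, the process $u$ is progressively measurable in $H^s$.

By \eqref{error} and the Lipschitz property in Lemma \ref{L-coef}, the coefficients in \eqref{Galerkin} converge to $G(u)$ and $\Sigma(t,u)$ in the norm $\|\cdot\|_{\delta-q}$, uniformly on $[0,T]$, in probability. Hence the integrals converge and $u$ solves \eqref{cut}. By \eqref{E2}, the equation holds in $H^{s-q}$.
\end{proof}

\begin{Lemma}\label{L-cont}
This solution belongs to $C([0,T];H^s)$ a.s.
\end{Lemma}

\begin{proof}
Let $J_n$ be the multiplier with symbol $j(\xi/n)$, where $j\in C_c^\infty(\R^d)$ is real, even and equal to $1$ near $0$. Put $P=P_{n,m}=\D^s(J_m-J_n)$. These operators are smoothing and bounded in $\Psi^s$, and $Pf\to0$ in $L^2$ as $n,m\to\infty$ for each $f\in H^s$. The drift of $\|Pu\|_0^2$ is
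\[
a_{n,m}=\Theta_{n,m}^u(u)-2\chi(u)\IP{PF(u),Pu}_0+\chi(u)^2\|Ph(t,u)\|_0^2,
\]
where, for fixed $v\in H^s$, $\Theta^v_{n,m}$ is the quadratic form
\[
\Theta_{n,m}^v(f)=2\IP{PLf,Pf}_0+\sum_k\|PQ_kf\|_0^2-2\chi(v)\IP{P(v\cdot\nabla)f,Pf}_0.
\]
By \eqref{cancel} and \eqref{transport},
\[
|\Theta_{n,m}^v(f)|\le C(1+\|v\|_s)\|f\|_s^2,
\]
with $C$ independent of $n$ and $m$. This holds first for $v,f\in H^\infty$, and then for $v,f\in H^s$ because $P$ is smoothing.

If $f\in H^\infty$, then $Lf$ and $(v\cdot\nabla)f$ lie in $H^s$ and $(Q_kf)_k$ lies in $\ell^2(H^s)$, so $\Theta^v_{n,m}(f)\to0$. By polarization, uniformly bounded quadratic forms are equicontinuous. Hence $\Theta^v_{n,m}(f)\to0$ for every $f\in H^s$. The other two terms of $a_{n,m}$ tend to zero because $F(u)\in H^s$ and $h(t,u)\in\ell^2(H^s)$.

Thus, almost surely, $a_{n,m}(t)\to0$ for every $t\le T$, and $|a_{n,m}|\le\Gamma(\sup_{[0,T]}\|u\|_s)$. By dominated convergence,
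\[
\|Pu_0\|_0^2+\int_0^T|a_{n,m}|\dd t\to0\quad\text{a.s.}
\]
Lemma \ref{Gronwall}, with $c=0$ and $g=|a_{n,m}|$, shows that $(J_nu)$ is Cauchy in probability in $C([0,T];H^s)$. Its limit is $u$.
\end{proof}

\subsection{Proof of Theorem \ref{T-EP}}

\begin{proof}[Uniqueness]
Let $u$ and $v$ be local solutions with the same datum, both defined on $[0,\tau)$. Here we allow $\tau$ to vanish. Put
\[
\rho_j=j\wedge\tau\wedge\inf\{t<\tau:\|u(t)\|_s+\|v(t)\|_s>j\}.
\]
By \eqref{E2} with $\chi\equiv1$, the integrals in the equation for $u-v$, stopped at $\rho_j$, define a continuous $H^\delta$-valued process $w$. It equals $u-v$ on $[0,\rho_j)$. By \eqref{E3}, the drift of $\|w\|_\delta^2$ is at most $\Gamma(j)\|w\|_\delta^2$, so $w=0$ by Lemma \ref{Gronwall}. Every $t<\tau$ is below $\rho_j$ for large $j$. Hence $u=v$ on $[0,\tau)$.

Two maximal solutions also have the same lifetime. Otherwise the one that lives longer would be bounded in $H^s$ on an interval where the other is not.
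\end{proof}

\begin{proof}[Existence and blow-up criterion]
For $R\in\mathbb N$, let $u^R$ be the solution of \eqref{cut} just constructed, and let
\[
\tau_R=\inf\{t\ge0:\|u^R(t)\|_{\Lip}\ge R\}.
\]
Up to $\tau_R$, $u^R$ solves \eqref{Ito}. By uniqueness and continuity, $u^R$ and $u^{R+1}$ agree up to $\tau_R\wedge\tau_{R+1}$, and therefore $\tau_R\le\tau_{R+1}$. Put $\tau^*=\lim_R\tau_R$, and $u=u^R$ on $[0,\tau_R)$. Then $u$ is continuous in $H^s$ on $[0,\tau^*)$.

Suppose that $R>\|u_0\|_{\Lip}$. Then $\tau_R>0$. If also $\tau_R<\infty$, then $\tau_R<\tau_{R+1}$ and $\|u(\tau_R)\|_{\Lip}=R$. Since $\|\cdot\|_{\Lip}\lesssim\|\cdot\|_s$, this gives \eqref{blowup}. So $(u,\tau^*)$ is maximal, and (I) is proved.
\end{proof}

\begin{proof}[Global existence]
As $\eta<s-q$, It\^o's formula applies to $X=\log(e+\|u\|_\eta^2)$ up to $\tau_R$. Discard the nonpositive term coming from $\IP{Q_ku,u}_\eta^2$, and use \eqref{cancel} and \eqref{N1}. For $t\le T$, the drift of $X$ is then at most
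\[
C+\frac{2\Lambda_\eta\|u\|_{\Lip}\|u\|_\eta^2+\Xi(T,u)}{e+\|u\|_\eta^2},
\]
with $C$ independent of $R$. By \eqref{strong}, the numerator is negative outside a ball of $H^\eta$. By Hypothesis \ref{Hh}, it is bounded above on that ball. So the drift is bounded above independently of $R$.

By Lemma \ref{Gronwall}, the variables $\sup_{[0,T\wedge\tau_R]}\|u\|_\eta$, $R\in\mathbb N$, are bounded in probability. On $\{\tau^*\le T\}$ they tend to infinity, by \eqref{blowup}. Hence $\p(\tau^*\le T)=0$ for every $T$, which proves (II).
\end{proof}

\begin{Remark}\label{R-finite}
On $\{\tau^*=\infty\}$ the $H^s$ norm can be unbounded while the $W^{1,\infty}$ norm tends to zero. On $\T^d$, fix $\eta\in(\frac d2+1,s-1)$ and take $u_0=0$, $Q_k=0$ and
\[
h_1=2u,\qquad h_2=\sum_{j\ge1}g_j(t)\varphi_j,\qquad h_k=0\quad(k\ge3).
\]
Here $\varphi_j$ is smooth, with $\|\varphi_j\|_s=j$ and $\|\varphi_j\|_\eta\le\varepsilon e^{-4j}$. The function $g_j$ is continuous and supported in an interval $I_j\subset[j,j+1]$, and $\int g_j^2=1$.

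Let $\nu=\exp(2W_1-2t)$. Choose $M$ so that, with probability at least $9/10$, $M^{-1}e^{-3t}\le\nu\le Me^{-t}$ for all $t$. The process $v=u/\nu$ solves ${\rm d}v=-\nu N(v)\dd t+\nu^{-1}h_2\dd W_2$. Until $\|v\|_\eta$ reaches $1$, the drift of $\|v\|_\eta^2$ is at most $C\nu\|v\|_\eta^2+\nu^{-2}\|h_2\|_\eta^2$. So for small $\varepsilon$, whatever the $I_j$, Lemma \ref{Gronwall} and \eqref{blowup} give an event $\Omega'$ of positive probability on which $\tau^*=\infty$ and $\|u(t)\|_\eta\le Me^{-t}$ for all $t$.

The increment of $\IP{u,\varphi_j/j}_s$ over $I_j$ is $j\int g_j\dd W_2$ plus the contributions of $N$ and $h_1$. On $\Omega'$ the integrands of these two contributions are bounded in terms of $M$ and $\varphi_j$. They therefore tend to zero in probability on $\Omega'$ if the $I_j$ are short enough. Since $\int g_j\dd W_2$ is a standard Gaussian, $\|u\|_s$ is unbounded a.s.\ on $\Omega'$.
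\end{Remark}

\section{Noise effect on the dependence on initial data}\label{S5}

In this section $\K=\T$ and $Q_k=0$.

\begin{Hypothesis}\label{HF}
For each $r>\frac d2$, the maps $h_k:[0,\infty)\times H^r\to H^r$ are continuous, and
\[
\|h(t,u)\|_r\le\|F(u)\|_r,\qquad\|h(t,u)-h(t,v)\|_r\le\|F(u)-F(v)\|_r.
\]
\end{Hypothesis}

By \eqref{Fest}, this implies Hypothesis \ref{Hh}. Only smooth data occur below. We solve the equation for them by Theorem \ref{T-EP} with index $s+2$, so no existence theory for rougher data is needed.

\begin{Theorem}\label{T-dep}
Let $s>\frac d2+1$, and assume Hypothesis \ref{HF}.

{\bf(i)} For no $R>0$ is the $R$-exiting time strongly stable at the zero solution.

{\bf(ii)} The solution map is not uniformly continuous in $H^s$. Precisely, there are solutions $u_{l,n}$ with deterministic data and stopping times $\tau_{l,n}$, where $l=\pm1$ and $n\in\{2,4,8,\dots\}$, such that:
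\begin{enumerate}
\item[\bf(a)] $\tau_{l,n}>0$, and $\tau_{l,n}\to\infty$ a.s.\ as $n\to\infty$;
\item[\bf(b)] up to $\tau_{l,n}$, $u_{l,n}$ is continuous in $H^s$ and $\|u_{l,n}\|_s\le C$, with $C$ deterministic and independent of $n$;
\item[\bf(c)] $\|u_{1,n}(0)-u_{-1,n}(0)\|_s\to0$;
\item[\bf(d)] for every $T>0$,
\[
\liminf_{n\to\infty}\E\sup_{t\le T\wedge\tau_{1,n}\wedge\tau_{-1,n}}\|u_{1,n}(t)-u_{-1,n}(t)\|_s\gtrsim\sup_{t\le T}|\sin2\pi t|.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis and $\phi_n=n^{-s}\cos(2\pi nx_1)e_2$. Then $\|\phi_n\|_r\asymp n^{r-s}$.

(i) The data $2R\phi_n/\|\phi_n\|_s$ tend to zero in $H^{s'}$ for every $s'<s$. Their $R$-exiting times are $0$, while that of the zero solution is $\infty$.

(ii) Let $u=u_{l,n}$ start from $c+\phi_n$, where $c=le_1/n$. Then (c) holds. The process $v=u-c$ solves
\begin{equation}\label{v}
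{\rm d}v=-\big[(c\cdot\nabla)v+(v\cdot\nabla)v+F(u)\big]\dd t+\sum_kh_k(t,u)\dd W_k.
\end{equation}
Fix $\varepsilon\in(0,1]$ such that $\sigma=s-1-\varepsilon>\frac d2$. Put $X_r=\|v\|_r^2/\|\phi_n\|_r^2$, and let $\tau=\tau_{l,n}>0$ be the first time at which $X_\sigma$ or $X_s$ equals $2$. Up to $\tau$, interpolation and Sobolev embedding give
\begin{equation}\label{small}
\|v\|_r\lesssim n^{r-s}\quad(\sigma\le r\le s),\qquad\|v\|_{L^\infty}\lesssim n^{-1-\varepsilon},\qquad\|v\|_{\Lip}\lesssim n^{-\varepsilon}.
\end{equation}
By \eqref{blowup}, the solution does not explode before $\tau$, and (b) follows. Since $F(u)=F(v)+F(c,v)$, \eqref{Fest} and Hypothesis \ref{HF} give, up to $\tau$,
\begin{equation}\label{Fsmall}
\|h(t,u)\|_r\le\|F(u)\|_r\lesssim n^{-\varepsilon}\|v\|_r,\qquad r\in\{\sigma,s\}.
\end{equation}

We have $\IP{(c\cdot\nabla)v,v}_r=0$. By \eqref{transport}, \eqref{small} and \eqref{Fsmall}, the drifts and the diffusion coefficients of $X_\sigma$ and $X_s$ are therefore $O(n^{-\varepsilon})$ up to $\tau$. Both processes start at $1$, so Doob's inequality gives $\p(\tau\le T)\le C_Tn^{-2\varepsilon}$. This is summable over $n=2,4,8,\dots$, and the Borel--Cantelli lemma gives (a).

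For a field $f$, let $\widehat f=\int_{\T^d}f_2(x)e^{-2\pi{\rm i}nx_1}\dd x$. Then $|\widehat f|\lesssim n^{-r}\|f\|_r$ for $r\ge0$. Put
\[
z_l(t)=n^se^{2\pi{\rm i}lt}\,\widehat v(t),\qquad z_l(0)=\tfrac12.
\]
The exponential removes the term $(c\cdot\nabla)v$ from \eqref{v}. By \eqref{Fsmall}, $F$ and $h$ contribute $O(n^{-\varepsilon})$ to the drift and the diffusion coefficient of $z_l$. By \eqref{Moser} and \eqref{small}, the remaining term contributes at most a constant times
\[
n\|(v\cdot\nabla)v\|_{s-1}\lesssim n\big(\|v\|_{L^\infty}\|v\|_s+\|v\|_{s-1}\|v\|_{\Lip}\big)\lesssim n^{-\varepsilon}.
\]
Hence $\E\sup_{t\le T\wedge\tau}|z_l-\frac12|\le C_Tn^{-\varepsilon}$, again by Doob's inequality. Finally, for $t\le\tau_{1,n}\wedge\tau_{-1,n}$,
\[
\|u_{1,n}-u_{-1,n}\|_s\gtrsim\big|e^{-2\pi{\rm i}t}z_1-e^{2\pi{\rm i}t}z_{-1}\big|\ge|\sin2\pi t|-|z_1-\tfrac12|-|z_{-1}-\tfrac12|.
\]
Together with (a), this proves (d).
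\end{proof}

\appendix
\section{Auxiliary results}\label{App}

The first two lemmas are classical, on $\R^d$ and on $\T^d$.

\begin{Lemma}[{\cite[Section 18.1]{Ho}, \cite[Chapter 4]{RT}}]\label{calculus}
For $r,r'\in\R$, the following maps are continuous:
\begin{itemize}
\item the adjoint $\Psi^r\to\Psi^r$;
\item the product $\Psi^r\times\Psi^{r'}\to\Psi^{r+r'}$;
\item the commutator $\Psi^r\times\Psi^{r'}\to\Psi^{r+r'-1}$;
\item the inclusion of $\Psi^r$ in the bounded operators $H^{r+r'}\to H^{r'}$;
\item the inclusion of scalar $H^\infty$ in $\Psi^0$ as multiplication operators.
\end{itemize}
\end{Lemma}

For the commutator, the references give the order $r+r'-1$. Continuity in each variable then follows from the closed graph theorem, and a separately continuous bilinear map on Fr\'echet spaces is continuous.

\begin{Lemma}[{Moser, Kato--Ponce; \cite{KP}, \cite[Section 3.6]{Ta}}]
Let $r\ge0$ and $f,g\in H^\infty$. Then
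\begin{equation}\label{Moser}
\|fg\|_r\lesssim\|f\|_{L^\infty}\|g\|_r+\|f\|_r\|g\|_{L^\infty}.
\end{equation}
If $r\ge1$ and $P\in\Psi^r$, then
\begin{equation}\label{KP}
\|[P,f]g\|_0\le C_P\big(\|f\|_{\Lip}\|g\|_{r-1}+\|f\|_r\|g\|_{L^\infty}\big).
\end{equation}
\end{Lemma}

The constant $C_P$ is bounded on bounded subsets of $\Psi^r$. To see this, apply the Banach--Steinhaus theorem to the continuous linear maps $P\mapsto[P,f]g$, over all $f,g$ for which the bracket in \eqref{KP} is at most $1$.

The last lemma is in the spirit of \cite{Le,Sch,Ge,AV}. We include its proof.

\begin{Lemma}\label{Gronwall}
Let $X\ge0$ be a continuous adapted process on $[0,T]$ whose drift is at most $cX+g$. Here $c,g\ge0$ are progressively measurable and a.s.\ integrable in time. Put $Y_t=X_0+\int_0^tg$ and $Z_t=\int_0^tc$. For all $\lambda,\mu,\kappa>0$,
\begin{equation}\label{tail}
\p\Big(\sup_{[0,T]}X>\lambda\Big)\le\frac{\mu e^\kappa}{\lambda}+\p(Y_T>\mu)+\p(Z_T>\kappa).
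\end{equation}
In particular, consider a family of such processes for which $Z_T$ is bounded in probability. If $Y_T$ is bounded in probability, tends to zero in probability, or vanishes, then the same is true of $\sup_{[0,T]}X$.
\end{Lemma}

\begin{proof}
The drift of $e^{-Z}X$ is at most $g$. So $0\le e^{-Z}X\le Y+M$ for a continuous local martingale $M$ with $M_0=0$. Let $\rho=T\wedge\inf\{t:Y_t>\mu\}$. Then $\mu+M_{t\wedge\rho}$ is a nonnegative local martingale starting at $\mu$, hence a supermartingale. By the maximal inequality, it exceeds $\lambda e^{-\kappa}$ with probability at most $\mu e^\kappa/\lambda$. On $\{Y_T\le\mu,\ Z_T\le\kappa\}$ we have $\rho=T$ and $X\le e^\kappa(\mu+M)$. This proves \eqref{tail}.

For the last assertion, first take $\kappa$ large. For boundedness, next take $\mu$ large and then $\lambda$ large. In the other two cases, fix $\lambda$ and take $\mu$ small.
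\end{proof}

\end{document}
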